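\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\esub}[2]{[#1{\leftarrow}#2]}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\msym}{\mathsf{m}}
\newcommand{\esym}{\mathsf{e}}
\newcommand{\osym}{\mathsf{o}}
\newcommand{\ssym}{\mathsf{s}}
\newcommand{\lft}{\mathsf{l}}
\newcommand{\rgt}{\mathsf{r}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rax}{\mathsf{ax}}
\newcommand{\res}{\mathsf{es}}
\newcommand{\rmany}{\mathsf{many}}
\newcommand{\der}{\vartriangleright}
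\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Call-by-Value Solvability and Multi Types,\\ in Four Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accattoli and Guerrieri proved that the \emph{solving strategy} of the value substitution calculus terminates exactly on the terms having a \emph{solvable} call-by-value multi type, and that suitable type derivations measure exactly the length of evaluation plus the size of the normal form. This paper gives a simpler proof of their theorem, for the same calculus and the same type system. The proof has four short lemmas and imports no result. It needs no grammar of normal forms, and no separate treatment of open evaluation steps or of subject expansion. It also counts exponential steps exactly. One further lemma recovers Accattoli and Paolini's operational characterization of call-by-value solvability.
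\end{abstract}

\section{Introduction}

A $\lambda$-term is \emph{solvable} when some head context sends it to the identity. In call-by-name, the solvable terms are those on which head reduction terminates, and also those having an intersection type. For Plotkin's call-by-value (CbV) $\lambda$-calculus~\cite{Plo75} matters are harder. Solvability involves open terms and evaluation under abstractions, and there Plotkin's rule gets stuck too early, as Paolini and Ronchi Della Rocca observed~\cite{PR99}.\smallskip

\paragraph*{Call-by-Value Solvability} Accattoli and Paolini~\cite{AP12} remove the obstacle by moving to the \emph{value substitution calculus} (VSC). They show that a term is solvable in the VSC if and only if a certain strategy, now called the \emph{solving} one, terminates on it.\smallskip

\paragraph*{Multi Types and Exact Bounds} Multi types are non-idempotent intersection types. De Carvalho~\cite{dC18} discovered that their derivations measure evaluations, and Accattoli, Graham-Lengrand, and Kesner~\cite{AGK18} turned his technique into a general method. Ehrhard's CbV multi types~\cite{Ehr12} were applied in this way by Accattoli and Guerrieri, first to open evaluation~\cite{AG18} and then to the solving strategy~\cite{AG22a}. The main theorem of~\cite{AG22a} has two halves, in which $|d|_\msym$ counts the $\beta$-like steps of an evaluation $d$, and $|u|_\ssym$ and $|\Phi|_\msym$ are sizes of terms and of derivations.
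\begin{enumerate}
\item \emph{Correctness}: if $\Phi$ gives $t$ a solvable type, then $t$ has a solving evaluation $d$ to a normal form $u$ with $2|d|_\msym+|u|_\ssym\le|\Phi|_\msym$. Equality holds if the type is precisely solvable and the type context is inert.
\item \emph{Completeness}: for every solving evaluation $d$ from $t$ to a normal form $u$ there is a derivation $\Phi$ of the latter kind, with $2|d|_\msym+|u|_\ssym=|\Phi|_\msym$.
\end{enumerate}\smallskip

\paragraph*{The Known Proof} The proof in~\cite{AG22a} uses fourteen auxiliary results. Four are about substitution: splitting and merging the typings of a value, substitution, and removal. Four are quantitative subject reduction and expansion, for open and then for solving evaluation. Six are about the sizes and the typings of normal forms, and these rest on grammars of \emph{inert terms}, \emph{fireballs}, and \emph{solvable fireballs}, whose adequacy is imported from~\cite{AP12}. The conference paper~\cite{AG22b} also builds on inert terms and fireballs, while Kesner and Peyrot~\cite{KP22} give a type-theoretic characterization for a different calculus, with generalized applications. We know of no simpler proof of the theorem above.

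We keep de Carvalho's plan, which is to transport typings along steps and then look at normal forms. Three changes reduce its execution to four lemmas.\smallskip

\paragraph*{Contribution 1: Reversible Steps} Termination is proved in~\cite{AG22a} with a size that counts axioms, and whose variation along a substitution depends on how often the variable is typed. We do not count axioms. Every root step then shifts the weights of all typings by a \emph{constant}, so that reduction and expansion become a single equivalence (Lemma~\ref{l:root}).\smallskip

\paragraph*{Contribution 2: Multiplicities} We record how many times a derivation types each position of a term. A step at \emph{any} position lowers the weight by the constant above times this multiplicity (Lemma~\ref{l:step}), a fact that mentions neither strategies nor classes of types. Solvable types enter through one observation: they give multiplicity at least one to the positions that the solving strategy can reach, and exactly one if they are unitary (Lemma~\ref{l:mult}). This replaces the four inductions on evaluation contexts. It also gives the upper bound on sizes, for all terms rather than for normal forms only.\smallskip

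\paragraph*{Contribution 3: Computing the Typings of Normal Forms} It remains to show that normal forms have precise typings, and that all of these have the right weight. We obtain both facts by \emph{computing} a set of weighted typings under inert type contexts (Lemma~\ref{l:nf}). Spreading of inertness and typability, which are separate lemmas in~\cite{AG22a}, become the two inclusions of one equality. The induction is on plain terms and has four cases.\smallskip

\paragraph*{By-Products} Our correctness theorem holds for every solving evaluation, with no appeal to confluence, and it also measures exactly the total number of steps, exponential ones included. Moreover, the link with solvability itself, which~\cite{AG22a} takes from~\cite{AP12}, follows from one more lemma (Corollary~\ref{c:solv}).\smallskip

\paragraph*{Borrowed Ideas} The theorem and all the classes of types are those of~\cite{AG22a}, where solvable types are traced back to~\cite{PR99}. Typed positions are used in call-by-name by Bucciarelli, Kesner, and Ronchi Della Rocca~\cite{BKR18} and by Kesner, R\'ios, and Viso~\cite{KRV18}. Reading substitution as the grafting of derivations on axioms is standard; see Vial~\cite{Via17}, who also tracks the rules lying over each position. Letting correctness supply the equation of completeness is a familiar shortcut, see for instance Accattoli and Lancelot~\cite{AL24}. Kesner and Viso~\cite{KV22} count CbV exponential steps exactly, for open evaluation and with additional typing rules. The proof of Lemma~\ref{l:nfsolv} adapts an argument of~\cite{PR99,AP12}.\smallskip

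\paragraph*{Proofs} The Appendix contains all the proofs.

\section{Value Substitution Calculus}

The VSC~\cite{AP12} extends the $\lambda$-calculus with \emph{explicit substitutions} (ES) $t\esub{x}{u}$, where $x$ is bound in $t$.
\[
\begin{array}{rrl}
\textsc{Values} & v ::= & x \mid \lambda x.t\\
\textsc{Terms} & t,u,q,w ::= & v \mid tu \mid t\esub{x}{u}\\
\textsc{Substitution ctxs} & L ::= & \plug{\cdot} \mid L\esub{x}{t}
\end{array}
\]
Terms are taken up to $\alpha$-equivalence, $\fv(t)$ is the set of free variables of $t$, and $t\isub{x}{v}$ is capture-avoiding substitution. In the two root rules, the variables bound by $L$ are chosen not to occur in the rest of the redex.
\[
\begin{array}{rrcl}
\textsc{Multiplicative rule} & L\plug{\lambda x.u}\,q & \mapsto_\msym & L\plug{u\esub{x}{q}}\\
\textsc{Exponential rule} & u\esub{x}{L\plug{v}} & \mapsto_\esym & L\plug{u\isub{x}{v}}
\end{array}
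\]

\paragraph*{Positions and Steps} A \emph{position} of a term is a path from its root, written as a word over $\{\lft,\rgt,\lambda\}$. From $tu$ or $t\esub{x}{u}$, the letter $\lft$ leads to $t$ and the letter $\rgt$ to $u$. The letter $\lambda$ leads from an abstraction to its body. For $a\in\{\msym,\esym\}$, an \emph{$a$-step at $p$} applies $\mapsto_a$ to the sub-term at position $p$. \emph{Full reduction} $\to$ allows steps at all positions. An \emph{evaluation} $d$ is a finite sequence of steps, $|d|$ is its length, and $|d|_a$ is its number of $a$-steps.

\section{Call-by-Value Solvability and the Solving Strategy}

\begin{definition}[Solvability]
A term $t$ is \emph{solvable} if $H\plug{t}\to^*\Id:=\lambda z.z$ for some context $H=(\lambda x_1\ldots\lambda x_h.\plug{\cdot})\,u_1\ldots u_k$, with $h,k\ge0$.
\end{definition}

\paragraph*{The Solving Strategy} \emph{Open reduction} $\to_\osym$ and \emph{solving reduction} $\to_\ssym$ are the closures of the root rules under the following contexts.
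\[
\begin{array}{rl}
\textsc{Open ctxs} & O ::= \plug{\cdot}\mid Ot\mid tO\mid O\esub{x}{t}\mid t\esub{x}{O}\\
\textsc{Solving ctxs} & S ::= O\mid \lambda x.S\mid St\mid S\esub{x}{t}
\end{array}
\]
Equivalently, they perform the steps at \emph{open positions}, which are those in $\{\lft,\rgt\}^*$, and at \emph{solving positions}, which are those in $\{\lft,\lambda\}^*\{\lft,\rgt\}^*$. For $b\in\{\osym,\ssym\}$, a term is \emph{$b$-normal} if it has no $\to_b$ step. It is \emph{$\ssym$-normalizing} if it has a solving evaluation to an $\ssym$-normal term.\smallskip

\paragraph*{Normal Forms} Call a term \emph{neutral} if it is not of the form $L\plug{\lambda x.t}$. Variables and applications are neutral, and $u\esub{x}{q}$ is neutral if and only if $u$ is. The next remark is immediate from the definitions, and it is all that we need to know about normal forms.

\begin{remark}[Sub-terms of normal forms]\label{r:nf}
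Let $b\in\{\osym,\ssym\}$.
\begin{enumerate}
\item If $uq$ is $b$-normal, then $u$ is $b$-normal and neutral, and $q$ is $\osym$-normal.
\item If $u\esub{x}{q}$ is $b$-normal, then $u$ is $b$-normal, and $q$ is $\osym$-normal and neutral.
\item If $\lambda x.u$ is $\ssym$-normal, then so is $u$.
\end{enumerate}
\end{remark}

\section{Multi Types by Value}\label{s:types}

\paragraph*{Multi Types} We use Ehrhard's system~\cite{Ehr12} in the presentation of~\cite{AG22a}. Given a constant $X$, types are
\[
\textsc{Linear types}\quad A ::= X\mid M\multimap N
\qquad\qquad
\textsc{Multi types}\quad M,N ::= [A_1,\dots,A_n]\quad(n\ge0)
\]
where brackets denote multisets, and $\zero$ is the empty one. A \emph{type context} $\Gamma$ maps variables to multi types, and is $\zero$ outside a finite set $\dom(\Gamma)$. Multiset sum $\uplus$ acts pointwise on type contexts, and writing $\Gamma,x:M$ presupposes $x\notin\dom(\Gamma)$. The rules are
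\begin{gather*}
\frac{}{x:[A]\vdash x:A}\,\rax
\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}\,\lambda
\qquad
\frac{(\Gamma_i\vdash v:A_i)_{1\le i\le n}\qquad n\ge 0}{\biguplus_i\Gamma_i\vdash v:[A_1,\dots,A_n]}\,\rmany
\\[1ex]
\frac{\Gamma\vdash t:[M\multimap N]\qquad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\,@
\qquad
\frac{\Gamma,x:M\vdash t:N\qquad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash t\esub{x}{u}:N}\,\res
\end{gather*}
A judgment is \emph{linear} or \emph{multi} according to its right-hand type, and $\Phi\der\Gamma\vdash t:M$ means that $\Phi$ derives that judgment. The last rule is determined by the term and by the kind of judgment. Moreover, $\dom(\Gamma)\subseteq\fv(t)$ in every derivable judgment, since each rule preserves this property.\smallskip

\paragraph*{Weights} Two measures are needed, one for the bounds and one for termination. We treat them together through a parameter $c\in\{0,1\}$. Every statement that depends on $c$ holds for both values.

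\begin{definition}[Weights]
The \emph{weight} $\wt{\Phi}$ of a derivation is its number of $\lambda$ and $@$ rules, plus $c$ times its number of $\res$ rules. We write $\Gamma\vdash^k t:M$ if the judgment has a derivation of weight $k$. Steps have weights $\kappa_\msym:=2-c$ and $\kappa_\esym:=c$, and the weight $\wt{d}$ of an evaluation is the sum of the weights of its steps.
\end{definition}

For $c=0$, $\wt{\Phi}$ is the \emph{multiplicative size} $|\Phi|_\msym$ of~\cite{AG22a}, and $\wt{d}=2|d|_\msym$. For $c=1$, we have $\wt{d}=|d|$. The weights of steps reflect their action on derivations: a multiplicative step trades a $\lambda$ and an $@$ rule for an $\res$ rule, and an exponential step deletes an $\res$ rule.

\begin{lemma}[Root steps]\label{l:root}
Let $t\mapsto_a t'$. For all $\Gamma$, $M$, and $k\in\mathbb{Z}$, we have $\Gamma\vdash^{k+\kappa_a}t:M$ if and only if $\Gamma\vdash^k t':M$.
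\end{lemma}

\paragraph*{Multiplicities} Each judgment in a derivation $\Phi$ for $t$ lies at a position of $t$. The conclusion lies at the root. For a rule concluding at $p$, the premises lie at $p$ for $\rmany$, at $p\lambda$ for $\lambda$, and at $p\lft$ and $p\rgt$ for $@$ and $\res$. The \emph{multiplicity} $\mu_\Phi(p)$ is the number of occurrences of multi judgments at $p$ in $\Phi$. It can be zero.

\begin{lemma}[Steps at any position]\label{l:step}
Let $t\to t'$ be an $a$-step at $p$.
\begin{enumerate}
\item \emph{Reduction}: if $\Phi\der\Gamma\vdash t:M$, then $\Gamma\vdash^k t':M$ with $k=\wt{\Phi}-\kappa_a\,\mu_\Phi(p)$.
\item \emph{Expansion}: if $\Gamma\vdash t':M$ is derivable, then so is $\Gamma\vdash t:M$.
\end{enumerate}
\end{lemma}

\section{Multi Types for CbV Solvability}\label{s:solv}

\paragraph*{Sizes of Terms} For $b\in\{\osym,\ssym\}$, set
\begin{gather*}
\wt{x}_b:=0\qquad \wt{\lambda x.u}_\osym:=0\qquad \wt{\lambda x.u}_\ssym:=\wt{u}_\ssym+1\\
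\wt{uq}_b:=\wt{u}_b+\wt{q}_\osym+1\qquad \wt{u\esub{x}{q}}_b:=\wt{u}_b+\wt{q}_\osym+c.
\end{gather*}
For $c=0$, these are the \emph{open size} $|t|_\osym$ and the \emph{solvable size} $|t|_\ssym$ of~\cite{AG22a}.\smallskip

\paragraph*{Solvable Multi Types} The following classes are defined inductively. A multi type is
\begin{itemize}
\item \emph{ground} if all its elements are $X$ (so $\zero$ is ground);
\item \emph{inert} if each element is $X$, or $N\multimap M$ with $N$ ground and $M$ inert;
\item \emph{solvable} if it is not $\zero$ and each element is $X$, or $N\multimap M$ with $M$ solvable;
\item \emph{unitary solvable} if it is $[X]$, or $[N\multimap M]$ with $M$ unitary solvable;
\item \emph{precisely solvable} if it is $[X]$, or $[N\multimap M]$ with $N$ inert and $M$ precisely solvable.
\end{itemize}
The last clause unfolds the definition in~\cite{AG22a}, which reads ``unitary and inertly solvable''. Precisely solvable types are unitary solvable, hence solvable, and $[X]$ belongs to all five classes. A type context is \emph{inert} if all its types are. Note that $\Gamma\uplus\Delta$ is inert if and only if both $\Gamma$ and $\Delta$ are.

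\begin{lemma}[Solving positions are typed]\label{l:mult}
Let $\Phi\der\Gamma\vdash t:M$ with $M$ solvable.
\begin{enumerate}
\item \emph{Multiplicities}: every solving position $p$ of $t$ has $\mu_\Phi(p)\ge1$, and $\mu_\Phi(p)=1$ if $M$ is unitary solvable.
\item \emph{Size}: $\wt{t}_\ssym\le\wt{\Phi}$.
\end{enumerate}
\end{lemma}

\emph{Example}. Let $t=\lambda y.\Id y$ and $A=[X]\multimap[X]$. The evaluation $t\to_\ssym\lambda y.z\esub{z}{y}\to_\ssym\lambda y.y$ has weight $2$, and its result has size $1$. The derivations giving $t$ the types $\zero$, $[A]$, and $[A,A]$ type the redex $0$, $1$, and $2$ times, and have weights $0$, $3$, and $6$. Thus the non-solvable type gives no bound, the unitary one gives the exact bound, and the last one gives an upper bound.\smallskip

\paragraph*{The Typings of Normal Forms} Define
\begin{align*}
\T(t)&:=\{(M,k)\mid \Gamma\vdash^k t:M\text{ for some inert }\Gamma\},\\
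\W_\osym(t)&:=\{k\mid (M,k)\in\T(t)\text{ for some ground }M\},\\
\W_\ssym(t)&:=\{k\mid (M,k)\in\T(t)\text{ for some precisely solvable }M\}.
\end{align*}
For a variable, $\T(x)$ consists of all the inert types, with weight $0$. The next lemma says that, up to a shift of the weight, every neutral normal term has the same set.

\begin{lemma}[Typings of normal forms]\label{l:nf}
Let $b\in\{\osym,\ssym\}$ and let $t$ be $b$-normal.
\begin{enumerate}
\item \emph{Neutral terms}: if $t$ is neutral, then $\T(t)=\{(M,\wt{t}_b)\mid M\text{ inert}\}$.
\item \emph{All terms}: $\W_b(t)=\{\wt{t}_b\}$.
\end{enumerate}
\end{lemma}

Point 2 serves both halves of the theorem. Correctness uses that the set contains no other number, and completeness uses that it is not empty.\smallskip

\paragraph*{Correctness} By Lemmas~\ref{l:step} and~\ref{l:mult}, a solvable derivation loses at least the weight of each solving step, and what is left bounds the size of the term reached.

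\begin{theorem}[Solving correctness]\label{t:corr}
Let $\Phi\der\Gamma\vdash t:M$ with $M$ solvable. Then $t$ has no infinite sequence of solving steps, and every evaluation $d\colon t\to_\ssym^*u$ satisfies
\[
\wt{d}+\wt{u}_\ssym\le\wt{\Phi}.
\]
Equality holds if $\Gamma$ is inert, $M$ is precisely solvable, and $u$ is $\ssym$-normal.

In particular, taking $c=0$, there is an evaluation $d\colon t\to_\ssym^*u$ with $u$ $\ssym$-normal and $2|d|_\msym+|u|_\ssym\le|\Phi|_\msym$, with equality if $\Gamma$ is inert and $M$ is precisely solvable.
\end{theorem}

For $c=1$, the equality measures the total length $|d|$, exponential steps included.\smallskip

\paragraph*{Completeness} Only typability has to be pulled back along the evaluation, because the equation is given by correctness.

\begin{theorem}[Solving completeness]\label{t:compl}
Let $d\colon t\to_\ssym^*u$ with $u$ $\ssym$-normal. Then there is $\Phi\der\Gamma\vdash t:M$ with $\Gamma$ inert, $M$ precisely solvable, and $\wt{d}+\wt{u}_\ssym=\wt{\Phi}$. In particular, $2|d|_\msym+|u|_\ssym=|\Phi|_\msym$.
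\end{theorem}

\paragraph*{Back to Solvability} At this point~\cite{AG22a} relies on~\cite{AP12} to pass from termination to solvability. A single operational lemma makes that reference unnecessary.

\begin{lemma}[Normal forms are solvable]\label{l:nfsolv}
Every $\ssym$-normal term is solvable.
\end{lemma}

\begin{corollary}[Characterizations of solvability]\label{c:solv}
For every term $t$, the following are equivalent:
\begin{enumerate}
\item $t$ is solvable;
\item $t$ is typable with a solvable multi type;
\item $t$ is $\ssym$-normalizing.
\end{enumerate}
\end{corollary}

\appendices

\section{Proofs of Section~\ref{s:types} (Multi Types by Value)}

\begin{proof}[Proof of Lemma~\ref{l:root} (Root steps)]
By induction on the substitution context $L$ of the redex. Cases:
\begin{itemize}
\item \emph{Multiplicative, $L$ empty}: $t=(\lambda x.u)q$ and $t'=u\esub{x}{q}$. A derivation of $\Gamma\vdash t:M$ consists of derivations of $\Gamma_1,x:N\vdash u:M$ and $\Gamma_2\vdash q:N$, with $\Gamma=\Gamma_1\uplus\Gamma_2$, joined by a $\lambda$ rule, a unary $\rmany$ rule, and an $@$ rule. A derivation of $\Gamma\vdash t':M$ consists of the same data joined by an $\res$ rule. The weights differ by $2-c$.

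\item \emph{Exponential, $L$ empty}: $t=u\esub{x}{v}$ and $t'=u\isub{x}{v}$. Rename so that $x\notin\fv(v)$ and no binder of $u$ binds $x$ or a variable in $\fv(v)$. A derivation of $\Gamma\vdash t:M$ consists of derivations
\begin{equation}\label{e:data}
\Psi\der\Delta,x:[A_1,\dots,A_n]\vdash u:M
\qquad\text{and}\qquad
\Theta_i\der\Delta_i\vdash v:A_i\quad(1\le i\le n),
\end{equation}
with $\Gamma=\Delta\uplus\biguplus_i\Delta_i$, joined by a $\rmany$ rule and an $\res$ rule. Its weight is $c+\wt{\Psi}+\sum_i\wt{\Theta_i}$. So it suffices to turn the data~\eqref{e:data} into a derivation of $\Gamma\vdash t':M$ of weight $\wt{\Psi}+\sum_i\wt{\Theta_i}$, and back.

\emph{Grafting}. Rules only add up type contexts and discharge bound variables. Hence $\Psi$ has exactly $n$ axioms on $x$, of types $A_1,\dots,A_n$. Put $\Theta_i$ in place of the $i$-th one, replace the summand $x:[A_i]$ by $\Delta_i$ in the type contexts below it, and substitute $v$ for $x$ in the terms. Every rule stays correct, because values remain values and no variable of $\dom(\Delta_i)\subseteq\fv(v)$ is discharged in $\Psi$. The result derives $\Gamma\vdash t':M$.

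\emph{Pruning}. Take a derivation of $\Gamma\vdash t':M$. Each multi judgment for one of the substituted copies of $v$ is the conclusion of a $\rmany$ rule. Let $\Theta_i\der\Delta_i\vdash v:A_i$ list the derivations of the premises of all these rules. As before, no variable of $\dom(\Delta_i)$ is discharged below $\Theta_i$, so $\Delta_i$ is a summand of every type context there. Put the axiom $x:[A_i]\vdash x:A_i$ in place of $\Theta_i$, replace that summand by $x:[A_i]$, and restore $x$ in the terms. The result is a derivation $\Psi$ as in~\eqref{e:data}.

Both operations only add or delete axioms, which weigh nothing.

\item \emph{Non-empty context}: $L=L'\esub{y}{w}$. Let $t_0$ be the redex $t$ with $L'$ in place of $L$, and let $t_0'$ be its reduct, so that $t'=t_0'\esub{y}{w}$. The terms $t$ and $t_0\esub{y}{w}$ are, according to the rule,
\[
(L'\plug{\lambda x.u}\esub{y}{w})\,q\ \text{ and }\ (L'\plug{\lambda x.u}\,q)\esub{y}{w},
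\qquad\text{or}\qquad
u\esub{x}{L'\plug{v}\esub{y}{w}}\ \text{ and }\ u\esub{x}{L'\plug{v}}\esub{y}{w}.
\]
The variable $y$ is not free in $q$ (resp.\ $u$), so it has type $\zero$ in any type context for that sub-term. Therefore the derivations for the two terms are made of the same three sub-derivations, joined by the same two rules in opposite orders. Thus $t$ and $t_0\esub{y}{w}$ have the same judgments, with the same weights. The \textit{i.h.} for $t_0\mapsto_a t_0'$, applied to the left premise of the last $\res$ rule, concludes.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step} (Steps at any position)]
The multi judgments at $p$ are the conclusions of $\mu_\Phi(p)$ disjoint sub-derivations of $\Phi$. These contain every judgment at $p$ or at an extension of $p$, because the premises of $\lambda$, $@$, and $\res$ are multi judgments. By Lemma~\ref{l:root}, replace each of them by a derivation for the reduct, with the same type context and type, and lighter by $\kappa_a$. Update the terms below accordingly. The remaining rules stay correct: their types and type contexts are unchanged, and a $\rmany$ rule at a proper prefix of $p$ types an abstraction, which remains an abstraction. This proves Point~1. For Point~2, make the opposite replacement in a derivation for $t'$.
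\end{proof}

\section{Proofs of Section~\ref{s:solv} (Multi Types for CbV Solvability)}

\begin{proof}[Proof of Lemma~\ref{l:mult} (Solving positions are typed)]
\emph{Point 1}. We first show, by induction on positions $p\in\{\lft,\lambda\}^*$, that there is at least one multi judgment at $p$ and that all of them have solvable types (resp.\ exactly one, with a unitary solvable type). At the root this is the hypothesis. Take a multi judgment at $p$ whose type $N$ is solvable (resp.\ unitary solvable).
\begin{itemize}
\item \emph{Application or ES}: it has one premise at $p\lft$, of type $[N'\multimap N]$ or $N$. This type is solvable (resp.\ unitary solvable).
\item \emph{Abstraction}: then $N=[N_1'\multimap N_1,\dots,N_n'\multimap N_n]$, and above the judgment there are $n$ multi judgments at $p\lambda$, of types $N_1,\dots,N_n$. Here $n\ge1$ and each $N_i$ is solvable (resp.\ $n=1$ and $N_1$ is unitary solvable).
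\end{itemize}
All multi judgments at $p\lft$ or $p\lambda$ arise in this way, which completes the induction. The claim extends to all solving positions because $\mu_\Phi(p\lft)=\mu_\Phi(p\rgt)=\mu_\Phi(p)$ at every application or ES.

\emph{Point 2}. Associate each $@$ and $\res$ rule with its conclusion, and each $\lambda$ rule with its premise. Then
\[
\wt{\Phi}=\sum_{p\text{ holds an application}}\mu_\Phi(p)\;+\sum_{p\text{ ends with }\lambda}\mu_\Phi(p)\;+\;c\sum_{p\text{ holds an ES}}\mu_\Phi(p).
\]
By its definition, $\wt{t}_\ssym$ is the same expression with $\mu_\Phi(p)$ replaced by $1$ on solving positions and by $0$ elsewhere. Point~1 concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nf} (Typings of normal forms)]
For neutral terms, Point~1 implies Point~2, because $[X]$ is inert, ground, and precisely solvable. We proceed by induction on $t$, for both values of $b$ at once, using Remark~\ref{r:nf} on sub-terms. Cases:
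\begin{itemize}
\item \emph{Variable}: the derivable multi judgments for $x$ are the $x:M\vdash x:M$, and they have weight $0$. Point~1 follows.

\item \emph{Application}, $t=uq$: by rule $@$, $(M,k)\in\T(t)$ if and only if $k=k_1+k_2+1$ with $([N\multimap M],k_1)\in\T(u)$ and $(N,k_2)\in\T(q)$, for some $N,k_1,k_2$. As $u$ is $b$-normal and neutral, by \textit{i.h.} the first membership means that $N$ is ground, $M$ is inert, and $k_1=\wt{u}_b$. As $q$ is $\osym$-normal, by \textit{i.h.} the second one holds for some ground $N$ if and only if $k_2=\wt{q}_\osym$. Point~1 follows.

\item \emph{Explicit substitution}, $t=u\esub{x}{q}$: by rule $\res$, $(M,k)\in\T(t)$ if and only if $k=k_1+k_2+c$ with $\Gamma,x:N\vdash^{k_1}u:M$ and $(N,k_2)\in\T(q)$, for some $N,k_1,k_2$ and some inert $\Gamma$. As $q$ is $\osym$-normal and neutral, by \textit{i.h.} the membership means that $N$ is inert and $k_2=\wt{q}_\osym$. So $\Gamma,x:N$ ranges over all the inert type contexts, and
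\[
\T(t)=\{(M,\,k_1+\wt{q}_\osym+c)\mid(M,k_1)\in\T(u)\}.
\]
Both points follow from the \textit{i.h.} for $u$, which is $b$-normal, and neutral if $t$ is.

\item \emph{Abstraction}, $t=\lambda x.u$: only Point~2 applies. The linear types of $t$ are arrows. Hence its only ground type is $\zero$, derived by $\rmany$ with no premises, and $\W_\osym(t)=\{0\}$.

Let now $b=\ssym$. A precisely solvable type of $t$ is $[N\multimap M]$, with $N$ inert and $M$ precisely solvable. It is derived from $\Gamma,x:N\vdash u:M$ by one $\lambda$ rule and one $\rmany$ rule. For $\Gamma$ and $N$ inert, $\Gamma,x:N$ again ranges over all the inert type contexts. So $\W_\ssym(t)=\{k+1\mid k\in\W_\ssym(u)\}$, which is $\{\wt{t}_\ssym\}$ by \textit{i.h.}\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corr} (Solving correctness)]
Apply Lemma~\ref{l:step}.1 along $d$. The type context and the type never change, so by Lemma~\ref{l:mult}.1 each step takes place at a position of multiplicity at least $1$, and exactly $1$ if $M$ is unitary solvable. Hence $\Gamma\vdash^k u:M$ for some $k\le\wt{\Phi}-\wt{d}$, with equality if $M$ is unitary solvable. By Lemma~\ref{l:mult}.2, $\wt{u}_\ssym\le k$, which gives the inequality.

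If $\Gamma$ is inert, $M$ is precisely solvable, and $u$ is $\ssym$-normal, then $k\in\W_\ssym(u)$. So $k=\wt{u}_\ssym$ by Lemma~\ref{l:nf}.2, which gives the equality.

Finally, for $c=1$ the inequality bounds the length of every solving evaluation from $t$. Thus there is no infinite sequence of solving steps, and $t$ reaches an $\ssym$-normal form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compl} (Solving completeness)]
By Lemma~\ref{l:nf}.2, $\W_\ssym(u)$ is not empty. That is, $\Gamma\vdash u:M$ is derivable for some inert $\Gamma$ and precisely solvable $M$. Applying Lemma~\ref{l:step}.2 backwards along $d$ gives $\Phi\der\Gamma\vdash t:M$. The equation is Theorem~\ref{t:corr} for $\Phi$ and $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nfsolv} (Normal forms are solvable)]
Let $K_0:=\Id$ and $K_{j+1}:=\lambda y.K_j$. These are closed values. Since $(\lambda x.u)v\to^*u\isub{x}{v}$, we have $K_{j+1}v\to^*K_j$ for every value $v$. Let $t$ be $b$-normal, let $n\ge0$, and let $\sigma$ be a substitution sending each free variable of $t$ to some $K_j$ with $j\ge n+|t|_b$. We claim that:
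\begin{enumerate}
\item[(i)] if $t$ is neutral, then $t\sigma\to^*K_j$ for some $j\ge n$;
\item[(ii)] if $b=\osym$, then $t\sigma$ reduces to a value; if $b=\ssym$, then $(t\sigma)v_1\ldots v_k\to^*\Id$ for some values $v_1,\dots,v_k$.
\end{enumerate}
For neutral terms (i) implies (ii). The proof is by induction on $t$, using Remark~\ref{r:nf}. Cases:
\begin{itemize}
\item \emph{Variable}: (i) is the hypothesis on $\sigma$.
\item \emph{Application}, $t=uq$: by \textit{i.h.} with $n+1$, $u\sigma\to^*K_{j+1}$ for some $j\ge n$. By \textit{i.h.} with $0$, $q\sigma$ reduces to a value. So $t\sigma\to^*K_j$.
\item \emph{Explicit substitution}, $t=u\esub{x}{q}$: by \textit{i.h.} with $n+|u|_b$, $q\sigma\to^*K_j$ for some $j\ge n+|u|_b$. So $t\sigma\to^*u\sigma'$, where $\sigma'$ extends $\sigma$ by sending $x$ to $K_j$. The \textit{i.h.} for $u$ and $\sigma'$ concludes.
\item \emph{Abstraction}, $t=\lambda x.u$: the term $t\sigma$ is a value, which settles $b=\osym$. For $b=\ssym$, we have $(t\sigma)K_{|u|_\ssym}\to^*u\sigma'$, where $\sigma'$ extends $\sigma$ by sending $x$ to $K_{|u|_\ssym}$. The \textit{i.h.} with $0$ concludes.
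\end{itemize}
Now let $t$ be $\ssym$-normal, with free variables $x_1,\dots,x_h$, and let $\sigma$ send all of them to $K:=K_{|t|_\ssym}$. Applying $\lambda x_1\ldots\lambda x_h.t$ to $h$ copies of $K$ gives a term that reduces to $t\sigma$. Further arguments, given by (ii), lead to $\Id$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:solv} (Characterizations of solvability)]
Points 2 and 3 are equivalent by Theorems~\ref{t:corr} and~\ref{t:compl}.

\emph{3 implies 1}. Let $t\to_\ssym^*u$ with $u$ $\ssym$-normal. Lemma~\ref{l:nfsolv} gives $H$ such that $H\plug{t}\to^*H\plug{u}\to^*\Id$.

\emph{1 implies 3}. Let $H\plug{t}\to^*\Id$. The identity has the solvable type $[[X]\multimap[X]]$, and so does $H\plug{t}$ by Lemma~\ref{l:step}.2. By Theorem~\ref{t:corr}, $H\plug{t}$ has no infinite sequence of solving steps. The hole of $H$ is at a position in $\{\lft,\lambda\}^*$, so $t_1\to_\ssym t_2$ implies $H\plug{t_1}\to_\ssym H\plug{t_2}$. Hence $t$ has no such sequence either.
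\end{proof}

\end{document}
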